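# A short proof of Hainzl's formula for the charge of the polarized Dirac vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hainzl proved that the renormalized vacuum polarization density of a system of smeared nuclei has total charge $e\,d(\lambda)$, where $d(\lambda)$ is the number of eigenvalues that have dived into the lower continuum. We prove this by evaluating two traces directly. The cubic term is the integral of a total derivative. The remainder is a contour integral in the coupling constant, with one residue for each dived eigenvalue. The proof uses no cutoff, no index theory and no induction over the critical couplings.

## 1. The theorem

Let $D=-i\boldsymbol\alpha\cdot\nabla+\beta$ be the free Dirac operator on $L^2(\mathbb R^3;\mathbb C^4)$. Let $0\le n\in L^1(\mathbb R^3)\cap L^\infty(\mathbb R^3)$, $n\not\equiv0$, and put
$$V=n*|x|^{-1},\qquad D_\lambda=D-\lambda V,\qquad R=(D-z)^{-1},\qquad R_\lambda=(D_\lambda-z)^{-1}.$$
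The eigenvalues of $D_\mu$ in the gap $(-1,1)$ decrease as $\mu\geq 0$ grows. Let $d(\lambda)$ be the number of them, with multiplicity, that reach $-1$ at a coupling $\mu\le\lambda$.

We recall the definition of the density from [3]. Choose $\gamma\in(-1,1)$ with
$$(-1,\gamma]\cap\sigma(D_\lambda)=\emptyset. \tag{1}$$
Step 2 below shows that this is possible. Let $\Gamma$ be the line $\gamma+i\mathbb R$, oriented upwards. Expanding the resolvent in Cauchy's formula gives
$$\chi_{(-\infty,-1]}(D_\lambda)-\chi_{(-\infty,-1]}(D)=-\frac1{2\pi i}\int_\Gamma(R_\lambda-R)\,dz=\sum_{j=1}^4\lambda^jQ_j, \tag{2}$$
where
$$Q_j=-\frac1{2\pi i}\int_\Gamma (RV)^jR\,dz\quad(j\le3),\qquad Q_4=-\frac1{2\pi i}\int_\Gamma (RV)^2R_\lambda(VR)^2\,dz .$$
These integrals converge in operator norm. The overall minus sign is forced by (2), although it is omitted from the displayed formulas for the $Q_j$ in the preprint of [3].

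A trace class operator $A=\sum_j a_j|\phi_j\rangle\langle\psi_j|$ has the density $\rho_A(x)=\sum_j a_j\langle\psi_j(x),\phi_j(x)\rangle_{\mathbb C^4}$. It lies in $L^1$, and $\int\rho_A=\operatorname{tr}A$. Plancherel's theorem, applied term by term, gives
$$\hat\rho_A(k)=(2\pi)^{-3/2}\int\operatorname{tr}_{\mathbb C^4}\hat A(q+k,q)\,dq .$$
This is the formula by which [3] defines the density of $Q_3$. We shall prove that $Q_3$ is trace class, so the two definitions agree.

The renormalized vacuum polarization density is defined as
$$\rho^\lambda_{\rm vac}=\rho_1+e\lambda^3\rho_{Q_3}+e\lambda^4\rho_{Q_4}.$$
Here $e$ is the charge of the electron, and $\rho_1$ is the Uehling term:
$$\hat\rho_1(k)=4\pi e\lambda\,\hat n(k)M(k),\qquad M(k)=\frac12\int_0^1(1-t^2)\log\Big(1+\frac{|k|^2(1-t^2)}4\Big)dt. \tag{3}$$

As in [3], the integral of $\rho_1$ is read off from its continuous Fourier transform: $\int\rho_1=(2\pi)^{3/2}\hat\rho_1(0)$. This is the Lebesgue integral whenever $\rho_1\in L^1$. Section 4 shows that such a convention is unavoidable under the stated hypotheses on $n$.

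**Theorem.** *For every $\lambda\ge0$, the operators $Q_3$ and $Q_4$ are trace class, and*
$$\operatorname{tr}Q_3=0,\qquad \lambda^4\operatorname{tr}Q_4=d(\lambda). \tag{4}$$
*Consequently*
$$\int_{\mathbb R^3}\rho^\lambda_{\rm vac}=e\,d(\lambda). \tag{5}$$

Formula (5) is Theorem 1 of [3]. It follows at once from (4), because $M(0)=0$.

## 2. Previous work and what is new

**Previous work.** The only proof of (5) that we know is Hainzl's [3], which builds on Hainzl and Siedentop [5]. It has four parts.

1. The potential is replaced by trace class operators, cut off in position and in momentum, and the spectra of the approximating Dirac operators are controlled.
2. The trace of the approximate difference of projections is identified with the index of Avron, Seiler and Simon [1].
3. The index is computed by a deformation argument, repeated each time an eigenvalue dives.
4. The cutoffs are removed, using explicit spinor estimates for the cubic term and a convergence argument in Schatten classes for the remainder.

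Later work suggests a second route. If two projections differ by a Hilbert–Schmidt operator, the difference has a generalized trace, which equals their index (Hainzl, Lewin and Séré [4, Lemma 2]). Gravejat, Lewin and Séré [2] related this generalized trace to the integral of the density in a nonlinear model with an ultraviolet cutoff. Pushnitski [7] treats the Birman–Schwinger principle for the index in a spectral gap. To reach (5) this way, one needs the Hilbert–Schmidt theorem of Klaus and Scharf [6], the index theory, and a computation of the index. One must then still identify the integral of the renormalized density with the generalized trace, without a cutoff.

**What is new.** We compute the two traces in (4) from their definitions, with no approximation and without passing through an index.

- For $Q_3$, we subtract a term whose integral is zero. The integrand becomes trace class, and its trace is a total derivative (Step 3). This also proves that $Q_3$ is trace class, and hence that $\rho_{Q_3}\in L^1$. In [3] only its momentum-space diagonal is estimated.
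- For $Q_4$, we exchange the energy integral for an integral over a circle in the complex coupling plane (Step 4). One residue calculation covers all $\lambda$, including the critical values, and all degeneracies.

**Borrowed ideas.** The $\mathfrak S_4$ estimate in Step 1 is that of [3, 5]. So is the observation that terms in which all energies have the same sign vanish by Cauchy's theorem. Hilbert–Schmidt bounds for the off-diagonal part of a potential go back to [6]. Step 2 is the classical Birman–Schwinger principle. Exchanging energy and coupling constant is also the idea behind Birman–Solomyak spectral averaging; see [9]. Everything we need from these sources is proved below.

**Quoted facts.** Besides elementary spectral theory and complex analysis, we use three facts from [8] about the Schatten classes $\mathfrak S_p$, whose norms we write $\|\cdot\|_p$:

- Hölder's inequality;
- the identity $\operatorname{tr}AB=\operatorname{tr}BA$, for bounded $A,B$ such that both products are trace class;
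- the Kato–Seiler–Simon inequality [8, Theorem 4.1],
$$\|f_1(-i\nabla)f_2(x)\|_p\le C\|f_1\|_{L^p}\|f_2\|_{L^p},\qquad 2\le p<\infty. \tag{6}$$

## 3. Proof of the theorem

Put
$$v=\sqrt V,\qquad K(z)=vR(z)v,\qquad S=D/|D| .$$
Split $V=U+W$ into its diagonal and off-diagonal parts with respect to $S$:
$$U=\tfrac12(V+SVS),\qquad W=\tfrac12(V-SVS)=\tfrac12S[S,V].$$
A prime denotes $d/dz$, so $R'=R^2$ and $K'=vR^2v$.

### Step 1. Two estimates

*Fix any $\gamma\in(-1,1)$. For $z=\gamma+i\eta$ and $s=\sqrt{1+\eta^2}$,*
$$\|RV\|_4+\|VR\|_4+\|K\|_4\le Cs^{-1/4},\qquad \|RW\|_2\le Cs^{-1/2}, \tag{7}$$
*with $C$ independent of $\eta$.*

Splitting $|x|^{-1}$ at $|x|=1$ and using Young's inequality gives $V\in L^4\cap L^\infty$. Since $\hat V=4\pi\hat n/|k|^2$ and $\hat n\in L^2\cap L^\infty$, we also have $\hat V\in L^1$ and $|k|\hat V\in L^2$.

The operator $\omega=|D-i\eta|=(s^2-\Delta)^{1/2}$ commutes with $R$ and $S$, and $\|\omega R\|=\|1+\gamma R\|\le C$. Since $\int(s^2+|p|^2)^{-2}dp=\pi^2/s$, inequality (6) gives
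$$\|\omega^{-1}V\|_4\le Cs^{-1/4},\qquad \|\omega^{-1/2}v\|_8\le Cs^{-1/8}.$$
As $K=(v\omega^{-1/2})(\omega R)(\omega^{-1/2}v)$, the first estimate follows.

The symbol of $S$ is $S(p)=(\boldsymbol\alpha,\beta)\cdot a/|a|$, where $a=(p,1)\in\mathbb R^4$. With $b=(q,1)$, the anticommutation relations give
$$\|S(p)-S(q)\|=\Big|\frac a{|a|}-\frac b{|b|}\Big|\le\frac{2|a-b|}{|a|}\le\frac{2|p-q|}{|p|}.$$
The momentum-space kernel of $[S,V]$ is $(2\pi)^{-3/2}\hat V(p-q)\,(S(p)-S(q))$. Hence
$$\|\omega^{-1}[S,V]\|_2^2\le C\int|k|^2|\hat V(k)|^2dk\int\frac{dp}{|p|^2(s^2+|p|^2)}\le \frac{C}{s},$$
which proves the second estimate.

Taking $\eta=0$ shows that $|D|^{-1}V\in\mathfrak S_4$, $|D|^{-1/2}v\in\mathfrak S_8$ and $|D|^{-1}W\in\mathfrak S_2$. The operator $|D|R=S(1+zR)$ is norm-holomorphic off $\sigma(D)$. So $RV$ and $K$ are holomorphic there with values in $\mathfrak S_4$, and $RW$ is holomorphic with values in $\mathfrak S_2$. This justifies the differentiation of traces below. Also, $RV$ is compact, so the spectrum of $D_\lambda$ in $(-1,1)$ is discrete by Weyl's theorem.

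### Step 2. The number of dived eigenvalues

*There is a $\gamma$ satisfying (1). For every such $\gamma$,*
$$d(\lambda)=\#\{\text{eigenvalues }\kappa\text{ of }K(\gamma)\text{ with }\lambda\kappa>1\}, \tag{8}$$
*counted with multiplicity.*

For $z\notin\sigma(D)$ and $\mu\in\mathbb C$, the map $\psi\mapsto v\psi$ is an isomorphism
$$\ker(D-\mu V-z)\longrightarrow\ker(1-\mu K(z)), \tag{9}$$
with inverse $u\mapsto\mu Rvu$.

For $E\in(-1,1)$, let $\kappa_1(E)\ge\kappa_2(E)\ge\dots$ be the positive eigenvalues of the compact self-adjoint operator $K(E)$. There are infinitely many, because $v>0$ has dense range and $R(E)$ is positive on an infinite-dimensional subspace. The derivative $K'(E)=vR(E)^2v$ is positive and injective. By the min–max principle, each $\kappa_j$ is therefore continuous and strictly increasing.

By (9), the eigenvalues of $D_\mu$ in the gap, with multiplicity, are the solutions $E$ of the equations $\mu\kappa_j(E)=1$. So the $j$-th eigenvalue branch is the inverse function of $E\mapsto1/\kappa_j(E)$. It decreases strictly and reaches $-1$ at the coupling
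$$\lambda_j=\lim_{E\downarrow-1}1/\kappa_j(E)\in(0,\infty].$$
Thus $d(\lambda)=\#\{j:\lambda_j\le\lambda\}$.

Only the finitely many $j$ with $\lambda\kappa_j(0)\ge1$ can give an eigenvalue of $D_\lambda$ in $(-1,0]$. Hence a $\gamma$ satisfying (1) exists. For such a $\gamma$, none of the functions $\lambda\kappa_j-1$ vanishes on $(-1,\gamma]$. Therefore
$$\lambda\kappa_j(\gamma)>1\iff 1/\kappa_j<\lambda\ \text{ on }(-1,\gamma]\iff\lambda_j\le\lambda,$$
which proves (8).

### Step 3. The cubic term is a total derivative

Both $U$ and $R$ commute with $S$. On the subspace $S=1$, the operator $(RU)^3R$ is holomorphic and $O(|z|^{-4})$ to the left of $\Gamma$. On the subspace $S=-1$, the same holds to the right of $\Gamma$. Cauchy's theorem gives $\int_\Gamma(RU)^3R\,dz=0$, and so
$$Q_3=-\frac1{2\pi i}\int_\Gamma TR\,dz,\qquad T=(RV)^3-(RU)^3=\sum RX_1\,RX_2\,RX_3 .$$
The sum runs over the seven triples $(X_1,X_2,X_3)\in\{U,W\}^3$ that contain a $W$.

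In each term, estimate one factor $RW$ in $\mathfrak S_2$ and the other two factors in $\mathfrak S_4$. Since $S$ is unitary and commutes with $R$, both $\|RU\|_4$ and $\|RW\|_4$ are at most $\|RV\|_4$. So (7) gives
$$\|T\|_1\le Cs^{-1},\qquad \|TR\|_1\le Cs^{-2}.$$
Hence $Q_3$ is trace class.

The set of seven triples is invariant under cyclic permutations. The product rule and $R'=R^2$ therefore give $(\operatorname{tr}T)'=3\operatorname{tr}(TR)$. Consequently
$$\operatorname{tr}Q_3=-\frac1{6\pi i}\Big[\operatorname{tr}T\Big]_{\gamma-i\infty}^{\gamma+i\infty}=0 .$$

### Step 4. The remainder is a sum of residues

Since $\gamma\notin\sigma(D_\lambda)$, we have $\|R_\lambda\|\le C/s$ on $\Gamma$. By (7),
$$\|(RV)^2R_\lambda(VR)^2\|_1\le Cs^{-2},$$
so $Q_4$ is trace class. As $d(0)=0$, we may now assume $\lambda>0$.

On the open set $\Omega$ of pairs $(\mu,z)$ with $z\notin\sigma(D)$ and $1-\mu K(z)$ invertible, define the holomorphic functions
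$$h(\mu,z)=\mu^4\operatorname{tr}\big[K^3(1-\mu K)^{-1}K'\big],\qquad g(\mu,z)=\mu^3\operatorname{tr}\big[K^4(1-\mu K)^{-1}\big].$$
They satisfy
$$\partial_\mu h=\partial_zg. \tag{10}$$
Indeed, for small $\mu$ both sides equal $\sum_{m\ge4}m\mu^{m-1}\operatorname{tr}(K^{m-1}K')$. For fixed $z$, the admissible $\mu$ form the complement of a closed discrete subset of $\mathbb C$. This complement is connected, so (10) follows by analytic continuation.

Let $\mathcal C$ be the counterclockwise circle with diameter $[0,\lambda]$. Let $\mathcal C_+$ and $\mathcal C_-$ be its closed upper and lower halves, both oriented from $0$ to $\lambda$. Put $\Gamma_\pm=\{z\in\Gamma:\pm\operatorname{Im}z\ge0\}$. The key observation is that
$$\mathcal C_+\times\Gamma_+\subset\Omega,\qquad \mathcal C_-\times\Gamma_-\subset\Omega. \tag{11}$$
Suppose this fails at some $(\mu,z)$. By the Fredholm alternative and (9), there is a $\psi\ne0$ with $D\psi=\mu V\psi+z\psi$. Taking the imaginary part of the inner product with $\psi$ gives
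$$\operatorname{Im}\mu\,\|v\psi\|^2+\operatorname{Im}z\,\|\psi\|^2=0.$$
The two terms cannot have opposite signs, so both vanish. Then $z=\gamma$ and $\mu\in\{0,\lambda\}$. But $\gamma$ is not an eigenvalue of $D$ or of $D_\lambda$. This proves (11).

The resolvent identity gives $vR_\lambda v=(1-\lambda K)^{-1}K$ on $\Gamma$, and hence
$$(RV)^2R_\lambda(VR)^2=Rv\,K^3(1-\lambda K)^{-1}\,vR .$$
By cyclicity of the trace and $vR^2v=K'$,
$$\lambda^4\operatorname{tr}Q_4=-\frac1{2\pi i}\int_\Gamma h(\lambda,z)\,dz .$$

By (11) we may define
$$F_\pm(z)=\int_{\mathcal C_\pm}g(\mu,z)\,d\mu,\qquad z\in\Gamma_\pm .$$
By (10) and $h(0,z)=0$, we have $F_\pm'(z)=h(\lambda,z)$. Moreover $F_\pm(z)\to0$ as $|z|\to\infty$ along $\Gamma_\pm$, because $\|K\|_4\to0$. Integrating over the two halves of $\Gamma$ gives
$$\int_\Gamma h(\lambda,z)\,dz=F_-(\gamma)-F_+(\gamma)=\oint_{\mathcal C}g(\mu,\gamma)\,d\mu .$$

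Finally, $K(\gamma)$ is self-adjoint and belongs to $\mathfrak S_4$. Summing over its nonzero eigenvalues $\kappa$, with multiplicity, we get
$$g(\mu,\gamma)=\sum_\kappa\frac{\mu^3\kappa^4}{1-\mu\kappa},$$
and the series converges uniformly on $\mathcal C$. Each summand has a single pole, at $\mu=1/\kappa$, with residue $-1$. This pole lies inside $\mathcal C$ exactly when $\lambda\kappa>1$. By (8),
$$\lambda^4\operatorname{tr}Q_4=\#\{\kappa:\lambda\kappa>1\}=d(\lambda).$$
This proves (4), and with it the theorem. $\qquad\blacksquare$

## 4. A remark on the integral of the Uehling term

This section is not needed for the proof. It explains the meaning of $\int\rho_1$.

From $\log(1+x)\le x$ we get $0\le M(k)\le|k|^2/15$. So for every Schwartz function $\chi$,
$$\langle\rho_1,\chi(\cdot/L)\rangle=\int\hat\rho_1(k/L)\,\hat\chi(-k)\,dk=O(L^{-2}).$$
The other two terms of $\rho^\lambda_{\rm vac}$ are in $L^1$. Hence, if $\chi(0)=1$,
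$$\lim_{L\to\infty}\langle\rho^\lambda_{\rm vac},\chi(\cdot/L)\rangle=e\,d(\lambda)$$
for every admissible $n$.

If in addition $\Delta n\in L^1$, then $\rho_1\in L^1$, and (5) is an absolutely convergent Lebesgue integral. To see this, insert
$$\log(1+a|k|^2)=|k|^2\int_0^a(1+b|k|^2)^{-1}db$$
into (3), and use that $(1-b\Delta)^{-1}$ is a contraction on $L^1$.

Without some extra regularity, $\rho_1$ need not be integrable. Take $\lambda>0$ and
$$n(x)=c\exp(-|x|^2)\Big(1+\sum_{j\ge1}2^{-j}\cos(k_j\cdot x)\Big),\qquad |k_j|=\exp(4^j),$$
with any $c>0$. This $n$ is nonnegative, bounded and integrable. Every term has a positive Fourier transform, so $\hat n(k_j)\ge c_12^{-j}$ for some $c_1>0$. Also $M(k_j)\ge c_24^j$ for some $c_2>0$. Thus $\hat\rho_1$ is unbounded, and $\rho_1\notin L^1$.
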